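# On the Sum Capacity of the Gaussian Multiple Access Channel with One-Bit Quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity of the Gaussian channel with a sign quantizer is known in closed form for one transmitter, but not for two. Rassouli, Varasteh and Gündüz conjectured that time division with power control achieves the sum capacity of the two-user channel. We prove this conjecture for all power constraints, extend it to three users, and show that the optimal input is unique. We then determine a curved arc of the boundary of the two-user capacity region for every pair of powers, and give an explicit arc at low signal-to-noise ratio (SNR). Time division is exactly optimal on these arcs, in contrast to the unquantized channel. Finally, we show that the conjectured formula fails when the number of users is large, and that time division does not in general achieve the whole two-user region.

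## I. Introduction

Receivers with one-bit analog-to-digital converters (ADCs) are attractive when bandwidth is large and power is scarce. In an uplink, the ADC acts on the sum of the users' signals, so a decoded user cannot be subtracted before quantization. It is therefore unclear whether the users should superpose their signals or take turns.

The single-user problem is well understood. Singh, Dabeer and Madhow [2] proved that antipodal signaling is optimal for the real Gaussian channel with a sign quantizer. Bernardo, Zhu and Evans [1] developed this approach for phase quantizers and several fading models. Its key idea has two steps. Symmetrizing the input makes the output uniform, and convexity of the conditional output entropy in the SNR then forces a constant amplitude by Jensen's inequality. Symmetry of the quantizer matters: Koch and Lapidoth [3] showed that a nonzero threshold increases capacity at low SNR.

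Less is known for the multiple access channel (MAC). Achievable regions with finite input alphabets were studied in [4], and the one-bit MAC in Rayleigh fading with receiver channel knowledge was treated in [5]. For the static channel, Rassouli, Varasteh and Gündüz [6] proved that discrete inputs achieve the boundary of the two-user region. They observed that time division with power control achieves the single-user capacity at power $P_1+P_2$. On numerical evidence, they conjectured that this is the sum capacity. To our knowledge, the conjecture has remained open.

The obstacle is that the users cannot symmetrize their sum. Given the time-sharing variable, their inputs may have nonzero means, and means add coherently. Jensen's inequality settles the zero-mean case, as in [6], but in general it only bounds the sum rate by the single-user capacity at power $(\sqrt{P_1}+\sqrt{P_2})^2$. Moreover, a common mean acts as a threshold, which can be useful by [3].

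We adapt both steps of the key idea of [1], [2]. Instead of making the output uniform, we keep the entropy lost by a biased output. We also split Jensen's inequality in two, using the input-output correlation as an intermediate variable. The gain from a mean is then bilinear in the mean and the output bias, and it can be charged against the lost entropy. This gives the following results.

- We prove the conjecture of [6]. The formula also holds for three users at every SNR, and for a number of users that grows exponentially with the SNR (Theorem 1).
- We determine an arc of the boundary of the two-user region around the sum-capacity point (Theorem 2), and an explicit arc at low SNR (Theorem 3).
- We show that the formula is false for $2\cdot10^5$ or more users, and that time division does not always achieve the whole two-user region (Theorem 4).

*Notation:* Logarithms are natural and rates are in nats. $Q$ is the Gaussian tail function and $H_b$ is the binary entropy function. For inputs $X_k$ with sum $S$, we write $m_k=\mathbb E X_k$, $p_k=\mathbb E X_k^2$, $m=\mathbb ES$, $v=\operatorname{Var}S$ and $M=\sum_k m_k^2$.

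## II. Problem Formulation and Main Results

We consider the memoryless channel with $L$ users

$$Y=\operatorname{sgn}(S+Z),\qquad S=X_1+\dots+X_L,\qquad Z\sim\mathcal N(0,1).$$

User $k$ has average power at most $P_k$, and $P=\sum_kP_k>0$. Channel gains are absorbed into the $P_k$. The capacity region $\mathcal C$ is the closure of the set of nonnegative rates satisfying

$$\sum_{k\in\mathcal K}R_k\le I(X_{\mathcal K};Y\mid X_{\mathcal K^c},U)\quad\text{for all }\mathcal K\subseteq\{1,\dots,L\}.\tag{1}$$

Here $U$ has a finite alphabet, the inputs are independent given $U$, and $\mathbb EX_k^2\le P_k$ (see [7, Ch. 4] and [6, Prop. 1]). The sum capacity $C_{\rm sum}$ is the supremum of $I(S;Y\mid U)$ over these distributions.

**Definition 1.** Let $\tau(x)=\mathbb E[Y\mid S=x]=1-2Q(x)$ and $\psi(t)=\log2-H_b(\frac{1+t}2)$. Put $g(x)=\psi(\tau(x))$. The *single-user capacity* is

$$c(p)=g(\sqrt p)=\log 2-H_b(Q(\sqrt p)).$$

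**Definition 2.** The *correlation function* is $\kappa(x)=x\tau(x)$. The *user threshold* is

$$\Lambda(a^2)=\frac{\kappa'(a)^2}{a\,g'(a)},\qquad a>0.$$

**Definition 3.** For two users with $P_1,P_2>0$, the *time-division curve* is

$$T(t)=\Big(t\,c\big(\tfrac{P_1}{t}\big),\ (1-t)\,c\big(\tfrac{P_2}{1-t}\big)\Big),\qquad 0<t<1.$$

A point of $\mathcal C$ is *optimal* if it maximizes some weighted sum of the rates with positive weights.

Our main results are as follows.

**Theorem 1.** *We have $\Lambda(P)>3$ for every $P>0$. If $L\le\Lambda(P)$, and in particular if $L\le3$, then*

$$C_{\rm sum}=\log2-H_b\Big(Q\big(\sqrt{P_1+\dots+P_L}\big)\Big).\tag{2}$$

*This value is achieved when, for each $k$, user $k$ alone is active for a fraction $P_k/P$ of the time and sends $\pm\sqrt P$ equiprobably. If $L<\Lambda(P)$, every input distribution that achieves (2) has this form.*

**Remark on Theorem 1:** The case $L=2$ is the conjecture of [6]. The range of $L$ grows quickly, since $\Lambda(P)\sim2\sqrt{2\pi}\,P^{-3/2}e^{P/2}$ as $P\to\infty$. Section III-C extends the theorem to the complex channel with a 2-bit phase quantizer.

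**Theorem 2.** *Let $L=2$ and $P_1,P_2>0$. Then $T(t)$ is optimal for all $t$ in an open interval containing $P_1/P$.*

**Remark on Theorem 2:** Without quantization, time division touches the boundary only at $t=P_1/P$, and a whole segment of rate pairs achieves the sum capacity. With a sign quantizer, the boundary follows the time-division curve near that point. Since $c$ is strictly concave, only one rate pair achieves the sum capacity.

**Theorem 3.** *Let $L=2$ and $1<K<\sqrt\pi$. There is $P_0>0$ such that, whenever $P_1,P_2>0$ and $P\le P_0$, the point $T(t)$ is optimal for every $t$ with*

$$\frac1K\le\frac{P_2/(1-t)}{P_1/t}\le K.$$

**Remark on Theorem 3:** For equal and sufficiently small powers, this covers $0.37\le t\le0.63$. The optimality is exact, not asymptotic. Without quantization, time division is strictly suboptimal in the low-power regime [8].

**Theorem 4.**

*(a) If $L\ge2\cdot10^5$, the powers are equal, and $P\le0.006$, then $C_{\rm sum}>c(P)$.*

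*(b) If $L=2$, $P_1\ge1$ and $P_2>0$, then $\mathcal C$ is strictly larger than the region achieved by time division with power control.*

**Remark on Theorem 4:** Part (a) shows that (2) cannot follow from an argument that ignores the number of users. Both parts use the on-off signaling mechanism of [3], with the threshold supplied by other users.

Section III proves Theorem 1, Section IV proves Theorems 2 and 3, and Section V proves Theorem 4. The technical lemmas are proved in the appendices.

## III. Sum Capacity with One-Bit Quantized Output

Write $\bar\tau=\mathbb E\tau(S)=\mathbb EY$ and $\ell(x)=\operatorname{artanh}\tau(x)$, so that $g'=\tau'\ell$. We have

$$I(S;Y)=\mathbb Eg(S)-\psi(\bar\tau),\qquad \psi(t)\ge t^2/2.\tag{3}$$

The term $\psi(\bar\tau)$ is the output entropy that symmetrization would recover.

### A. Properties of $g$, $\kappa$, and $\Lambda$

**Lemma 1.** *For $0\le\omega\le1-2/\pi$, the ratio $(g'-\omega\tau\tau')/\kappa'$ is strictly decreasing on $(0,\infty)$. Its limit at $0$ is $(1-\omega)/\sqrt{2\pi}$.*

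*Proof.* See Appendix A. ∎

For $\omega=0$, the lemma says that $g$ is a concave function of $\kappa$. Both functions are even, so for all $x\in\mathbb R$ and $a>0$,

$$g(x)\le g(a)+B_a\big(\kappa(x)-\kappa(a)\big),\qquad B_a=g'(a)/\kappa'(a)>0.\tag{4}$$

In turn, $\tilde\kappa(p)=\kappa(\sqrt p)$ is concave, because

$$\tilde\kappa'(p)=\frac1{\sqrt{2\pi}}\Big(e^{-p/2}+\int_0^1e^{-pu^2/2}\,du\Big).$$

Since $c'(p)=B_{\sqrt p}\,\tilde\kappa'(p)$, we obtain $c''<0$ on $[0,\infty)$. The convexity in the SNR used in [1], [2] thus factors, for one bit, into two separate statements.

We describe the tangent to $c$ at $a^2$, and the gap below it, by

$$\lambda_a=c'(a^2),\qquad A_a=c(a^2)-\lambda_aa^2,\qquad \delta_a(x)=A_a+\lambda_ax^2-g(x).$$

The intercept $A_a$ is positive and increasing for $a>0$. As a function of $x^2$, $\delta_a$ is convex with a double zero at $a^2$ and a positive second derivative. Hence, for each $a_1$, there is $\epsilon>0$ such that

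$$\delta_a(x)\ge\epsilon\min\{|x^2-a^2|,\ |x^2-a^2|^2\}\qquad(0\le a\le a_1,\ x\in\mathbb R).\tag{5}$$

The next lemma strengthens the second concavity statement by replacing power with variance.

**Lemma 2.** *For every $S$ with finite variance $v$, $\operatorname{Cov}(S,\tau(S))\le\tilde\kappa(v)$.*

*Proof.* Every law with mean $m$ is a mixture of laws with mean $m$ on at most two points [9, Lemma 14.4]. For fixed $m$, both the covariance and the variance are linear in the law. Since $\tilde\kappa$ is concave, it suffices to treat a law on the two points $m-\alpha$ and $m+\beta$, with $\alpha,\beta>0$.

Here $v=\alpha\beta$. Put $d=(\alpha+\beta)/2\ge\sqrt v$. Then

$$\operatorname{Cov}(S,\tau(S))=v\,\frac{\tau(m+\beta)-\tau(m-\alpha)}{2d}\le v\,\frac{\tau(d)}d\le v\,\frac{\tau(\sqrt v)}{\sqrt v}=\tilde\kappa(v).$$

Both inequalities hold because $\tau'$ is even and decreases on $[0,\infty)$. ∎

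**Lemma 3.** *$\Lambda(p)>3$ for every $p>0$.*

*Proof.* See Appendix B. ∎

### B. Inputs with Nonzero Mean

The following bound shows that power spent on a mean is worth at most $1/\Lambda$ times the same power spent on variance.

**Proposition 1.** *For every $a>0$ and every $S$ with mean $m$ and finite variance $v$,*

$$I(S;Y)\le A_a+\lambda_a\Big(v+\frac{m^2}{\Lambda(a^2)}\Big).$$

*Proof.* We have $\mathbb E\kappa(S)=\operatorname{Cov}(S,\tau(S))+m\bar\tau$. By (3), (4) and Lemma 2,

$$I(S;Y)\le g(a)+B_a\big(\tilde\kappa(v)-\tilde\kappa(a^2)\big)+B_am\bar\tau-\frac{\bar\tau^2}2.$$

By concavity of $\tilde\kappa$, the middle term is at most $B_a\tilde\kappa'(a^2)(v-a^2)=\lambda_a(v-a^2)$. The last two terms together are at most $B_a^2m^2/2$. Finally, $\lambda_a=g'(a)/(2a)$ gives $B_a^2/2=\lambda_a/\Lambda(a^2)$. ∎

### C. Structure of the Optimal Input

For independent inputs, $v=\sum_kp_k-M$ and $m^2\le LM$. Proposition 1 therefore gives

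$$I(S;Y)\le A_a+\lambda_a\sum_kp_k-\lambda_a\Big(1-\frac L{\Lambda(a^2)}\Big)M.\tag{6}$$

Let $a^2=P$ and $L\le\Lambda(P)$. Applying (6) for each value of $U$ and averaging, we get

$$I(S;Y\mid U)\le A_a+\lambda_aP=c(P).$$

The scheme in Theorem 1 meets the power constraints and attains this value. This proves (2).

Now suppose that $L<\Lambda(P)$ and equality holds. Then every power constraint is tight. Also, given any value of $U$ with positive probability, $M=0$ and (6) is an equality. For such a value,

$$A_a+\lambda_a\mathbb ES^2=I(S;Y)\le\mathbb Eg(S)=A_a+\lambda_a\mathbb ES^2-\mathbb E\delta_a(S).$$

By (5), $|S|=a$ almost surely, and the two signs are equiprobable because $m=0$. A sum of independent variables that takes only two values has exactly one nonconstant summand. The other summands have mean zero, so they vanish. The tight power constraints then fix the time fractions. This completes the proof of Theorem 1.

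**Corollary 1.** *Let the receiver observe the signs of the real and imaginary parts of $\sum_kh_kX_k+Z$, where $Z\sim\mathcal{CN}(0,N_0)$ and the gains $h_k\in\mathbb C$ are fixed and known. Put $\rho=\sum_k|h_k|^2P_k/N_0$. If $L\le\Lambda(\rho)$, the sum capacity is $2c(\rho)$.*

*Proof.* The mutual information is at most the sum of the mutual informations of the two real branches. After the noise is normalized, the branches have total power at most $2\rho$. Applying (6) to each with $a^2=\rho$ gives the bound $2A_a+2\lambda_a\rho=2c(\rho)$. Time division attains it with QPSK rotated by $-\angle h_k$. ∎

## IV. Boundary of the Two-User Capacity Region

### A. Supporting Lines

Let $L=2$. For independent $X_1,X_2$ with finite second moments, (1) with a constant $U$ defines a pentagon. We call $(a,b)$ a *supporting pair* if every point of every such pentagon satisfies

$$\frac{R_1-\lambda_ap_1}{A_a}+\frac{R_2-\lambda_bp_2}{A_b}\le1.\tag{7}$$

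For general $U$, a positively weighted sum is maximized at a corner of the pentagon, and that corner is the average of the corresponding corners given $U$. Hence (7), with $P_k$ in place of $p_k$, holds throughout $\mathcal C$.

If $a^2=P_1/t$ and $b^2=P_2/(1-t)$, then $T(t)$ makes the two fractions equal to $t$ and $1-t$. Thus $T(t)$ is optimal whenever this pair is supporting.

### B. The Arc Around the Sum Capacity

A sum of independent variables has nearly constant amplitude only if one of them is nearly constant. Statements of this type are due to Rubinstein and Safra [10] and to Jendrej, Oleszkiewicz and Wojtaszczyk [11]. We need the following version.

**Lemma 4.** *Let $a>0$ and $D=\mathbb E(|S|-a)^2$. For independent $X_1,X_2$, we have $\min(p_1,p_2)\le2048(D+M)$.*

*Proof.* See Appendix C. ∎

**Proposition 2.** *For each compact set $\mathcal A\subset(0,\infty)$, there is $\eta>0$ such that, for all $a\in\mathcal A$ and all independent inputs,*

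$$I(S;Y)\le A_a+\lambda_a(p_1+p_2)-\eta\min(p_1,p_2).$$

*Proof.* Let $\Delta=A_a+\lambda_a(p_1+p_2)-I(S;Y)$. By (6) and Lemma 3, $\Delta\ge\lambda_aM/3$. Since $I(S;Y)\le\mathbb Eg(S)$ and $\mathbb ES^2\le p_1+p_2+M$, we also have $\Delta\ge\mathbb E\delta_a(S)-\lambda_aM$. Six times the first bound plus the second gives

$$7\Delta\ge\lambda_aM+\mathbb E\delta_a(S).$$

By (5), $\delta_a(x)\ge\epsilon\min(1,a^2)(|x|-a)^2$. Lemma 4 completes the proof. ∎

To prove Theorem 2, let $a$ and $b$ be close to $\sqrt P$. By symmetry, we may assume $p_2\le p_1$. The unquantized channel gives $R_2\le\frac12\log(1+p_2)\le p_2/2$. The left side of (7) equals

$$\frac{R_1+R_2-\lambda_a(p_1+p_2)}{A_a}+R_2\Big(\frac1{A_b}-\frac1{A_a}\Big)+p_2\Big(\frac{\lambda_a}{A_a}-\frac{\lambda_b}{A_b}\Big).$$

By Proposition 2, this is at most

$$1+p_2\Big(-\frac\eta{A_a}+\frac12\Big|\frac1{A_b}-\frac1{A_a}\Big|+\Big|\frac{\lambda_a}{A_a}-\frac{\lambda_b}{A_b}\Big|\Big).$$

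The bracket is negative in a neighborhood of $(\sqrt P,\sqrt P)$, so every pair in that neighborhood is supporting. This proves Theorem 2.

### C. An Explicit Arc at Low SNR

For $0<\theta\le1$, the maximum of $R_1+\theta R_2$ over a pentagon is

$$J_\theta=(1-\theta)I(X_1;Y\mid X_2)+\theta I(S;Y).$$

The first lemma below excludes inputs with large power. The second quantifies the loss from superposing inputs with small power.

**Lemma 5.** *For every $p_0>0$, there is $\epsilon>0$ such that, if $1/\pi\le\theta\le1$ and $p_1+p_2>p_0$, then*

$$J_\theta\le(p_1+\theta p_2)/\pi-\epsilon(p_1+p_2).$$

*Proof.* See Appendix D. ∎

**Lemma 6.** *Let $\Gamma_\theta=(1-2/\pi+\theta)/\pi$. There is $p_0>0$ such that, if $1/\pi\le\theta\le1$ and $p_1+p_2\le p_0$, then*

$$J_\theta\le c(p_1)+\theta c(p_2)-(\Gamma_\theta-0.01)\,p_1p_2.$$

*Proof.* See Appendix E. ∎

We now prove Theorem 3. Let $a^2=P_1/t$ and $b^2=P_2/(1-t)$, and assume by symmetry that $a\le b$. Then $a^2\le P$ and $b^2\le Ka^2$. Taylor expansion gives $c(p)=p/\pi-c_2p^2+O(p^3)$, with $c_2=(\pi-1)/(3\pi^2)$. Hence

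$$\lambda_a=1/\pi-2c_2a^2+O(a^4),\qquad A_a=c_2a^4\big(1+O(a^2)\big).$$

Since $K^2<\pi$, the weight $\theta=A_a/A_b$ lies in $[1/\pi,1]$ when $P$ is small. Condition (7) becomes

$$J_\theta-\lambda_ap_1-\theta\lambda_bp_2\le A_a.\tag{8}$$

Take $p_0$ from Lemma 6 and then $\epsilon$ from Lemma 5. For small $P$, both $\lambda_a$ and $\lambda_b$ exceed $1/\pi-\epsilon$. So Lemma 5 proves (8) when $p_1+p_2>p_0$.

Otherwise, put $z_1=\min(1,2.1p_1/a^2)$ and $z_2=\min(1,2.1p_2/b^2)$. We know that $c(p)\le p/\pi$ and $c(p)-\lambda_ap\le A_a$. For small $P$, it follows that

$$c(p_1)-\lambda_ap_1\le A_az_1,\qquad\theta\big(c(p_2)-\lambda_bp_2\big)\le A_az_2.$$

Moreover, $A_a=\sqrt{\theta A_aA_b}=(1+o(1))\,c_2\sqrt\theta\,a^2b^2$, and $2.1^2c_2<0.32$. Thus $A_az_1z_2\le0.33\sqrt\theta\,p_1p_2$ for small $P$. On the other hand,

$$\Gamma_\theta-0.01\ge\tfrac2\pi\sqrt{(1-2/\pi)\theta}-0.01>0.36\sqrt\theta.$$

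By Lemma 6, the left side of (8) is at most $A_a(z_1+z_2-z_1z_2)\le A_a$. This proves Theorem 3.

## V. Limits of Time Division

### A. Many Users

Let $S$ equal $1/2$ with probability $\varepsilon=10^{-3}$, and $-2$ otherwise. Then $v=0.00624375$ and $m^2<4$. Put $u_0=Q(2)=0.0227501\ldots$ and $u_1=Q(-1/2)=0.6914624\ldots$. With $D_b$ denoting the binary relative entropy,

$$I(S;Y)=\varepsilon D_b(u_1\|u_0)-D_b\big(u_0+\varepsilon(u_1-u_0)\,\|\,u_0\big).$$

Direct evaluation gives $D_b(u_1\|u_0)>2.0051$. For $u_0\le u\le1/2$, Taylor's theorem gives $D_b(u\|u_0)\le(u-u_0)^2/(2u_0(1-u_0))$. So the second term is less than $10.06\,\varepsilon^2$, and $I(S;Y)>0.001995$.

Divide time into $L$ equal slots. In slot $k$, user $k$ sends $S-m+m/L$, and every other user sends the constant $m/L$. Each user spends average power $P^\circ/L$, where $P^\circ=v+m^2/L$. For $L\ge2\cdot10^5$, we have $P^\circ>0.006$ and $P^\circ/\pi<0.001994$.

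Running this scheme for a fraction $P/P^\circ$ of the time achieves the sum rate

$$(P/P^\circ)\,I(S;Y)>P/\pi\ge c(P).$$

This proves Theorem 4(a).

### B. Unequal Rates

Let $a^2=P_1\ge1$ and $\theta=A_a/\log2<1$. Time division gives $R_1\le tA_a+\lambda_aP_1$ and $R_2\le(1-t)\log2$. Its region therefore satisfies $R_1+\theta R_2\le c(P_1)$.

We first check that $4\lambda_a+\theta<1$. The derivative of this quantity in $P_1$ is $c''(P_1)(4-P_1/\log2)$, so it decreases and then strictly increases. At $P_1=1$ we have $\lambda_1<0.202$ and $A_1<0.054$, which gives a value below $0.89$. Its limit at infinity is at most $1$. The inequality follows.

Now let $q\to\infty$ and $\varepsilon=e^{-q^2/2}$. Let $X_2=\pm q$ equiprobably. Let $X_1=q+\sqrt q$ with probability $\varepsilon$, and $X_1=0$ otherwise. Then $p_1=(1+o(1))\varepsilon q^2$.

Since $Q(q)\le\varepsilon/q$, we have $H(Y\mid S)=o(\varepsilon q^2)$. Given $X_2=-q$, the event $Y=1$ has probability $(1+o(1))\varepsilon$. Also, $|\mathbb EY|\le2\varepsilon$. Therefore

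$$I(X_1;Y\mid X_2)\ge(\tfrac14-o(1))\varepsilon q^2,\qquad I(S;Y)\ge\log2-o(\varepsilon q^2).$$

It follows that

$$J_\theta-\lambda_ap_1-A_a\ge\Big(\frac{1-\theta}4-\lambda_a-o(1)\Big)\varepsilon q^2,$$

which is positive for large $q$. Fix such a $q$, and use these inputs for a small fraction $s\le P_2/q^2$ of the time. Give the remaining time and power to user 1 alone. The weighted sum $R_1+\theta R_2$ is then

$$sJ_\theta+(1-s)\,c\Big(\frac{P_1-sp_1}{1-s}\Big)=c(P_1)+s(J_\theta-\lambda_ap_1-A_a)+O(s^2).$$

This exceeds $c(P_1)$ for small $s$, which proves Theorem 4(b).

## VI. Conclusion

We proved that time division with antipodal signaling achieves the sum capacity of the one-bit quantized Gaussian MAC with two or three users. For two users, it also achieves an arc of the boundary. The main tool was a two-step form of the single-user convexity argument, which prices the mean of the input separately from its variance.

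Two questions remain open. The largest number of users for which (2) holds at all powers is at least $3$ and less than $2\cdot10^5$, but we have not determined it. We also have not determined the two-user boundary outside the arcs of Theorems 2 and 3, where Theorem 4(b) shows that other schemes can be needed. A further direction is the extension to phase quantizers with three or more bits.

## Appendix A: Proof of Lemma 1

We use $\tau'(x)=\sqrt{2/\pi}\,e^{-x^2/2}$ and $\tau''=-x\tau'$. The identity

$$1-\tau(x)^2=\frac4\pi\int_0^1\frac{e^{-x^2(1+u^2)/2}}{1+u^2}\,du$$

holds because the two sides agree at $0$ and have the same derivative. The exponential and $1/(1+u^2)$ both decrease in $u$. Chebyshev's integral inequality thus gives, for $x>0$,

$$1-\tau^2\ge\int_0^1e^{-x^2(1+u^2)/2}\,du=\frac{\pi\tau\tau'}{2x}.\tag{9}$$

The ratio in the lemma is $(\ell-\omega\tau)/(x+\tau/\tau')$. Its numerator and denominator vanish at $0$, and the denominator has a positive derivative. By the monotone form of l'Hôpital's rule, it suffices to show that the ratio of their derivatives,

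$$\frac{(\tau')^2\big[(1-\tau^2)^{-1}-\omega\big]}{2\tau'+x\tau},$$

is strictly decreasing. The denominator here has derivative $\tau-x\tau'>0$. The numerator is positive, and by (9) its logarithmic derivative is

$$-2x+\frac{2\tau\tau'}{(1-\tau^2)\big(1-\omega(1-\tau^2)\big)}\le-2x+\frac{4x}{\pi(1-\omega)}\le0.$$

This proves the monotonicity. The limit at $0$ is $(1-\omega)\tau'(0)/2$. ∎

## Appendix B: Proof of Lemma 3

Put $z=a^2$ and

$$\sigma(z)=\frac{\tau(a)}{a\tau'(a)}=\sum_{n\ge0}\frac{z^n}{(2n+1)!!}.$$

Then $\Lambda(z)=a\tau'(a)(1+\sigma)^2/\ell(a)$. Integrating (9) gives Pólya's bound $1-\tau^2\ge e^{-2x^2/\pi}$. Hence $\ell'=\tau'/(1-\tau^2)\le\sqrt{2/\pi}\,e^{\gamma x^2}$, where $\gamma=2/\pi-1/2$. It therefore suffices to prove that

$$(1+\sigma(z))^2-3\int_0^1e^{z(1/2+\gamma u^2)}\,du=\sum_{n\ge0}d_nz^n$$

is positive for $z\ge0$.

From $2z\sigma'=1-\sigma+z\sigma$, we get $z(\sigma^2)'=\sigma-\sigma^2+z\sigma^2$. Solving this recursion for the coefficients of $\sigma^2$ yields $d_0=1$ and, for $n\ge1$,

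$$n!\,d_n=\frac{2\,n!}{(2n+1)!!}+\frac1{n+1}\sum_{j=0}^n\frac{j!}{(2j+1)!!}-3\int_0^1(\tfrac12+\gamma u^2)^n\,du.$$

For $n\ge7$, this is at least $1.5/(n+1)-3(2/\pi)^n>0$. The other coefficients are bounded below as follows.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $d_n\ge$ | $-0.3033$ | $-0.0712$ | $-0.00002$ | $0.00357$ | $0.00108$ | $0.000205$ |

Using $z^3\le z^2+z^4$, the series is at least

$$f(z)=1-0.304z-0.072z^2+0.0035z^4+0.001z^5+0.0002z^6.$$

This is a convex function of $z^2$. At $z=2.7$, its value exceeds $0.06$ and its derivative with respect to $z^2$ lies in $(0,0.004)$. The tangent line there gives $f(z)>0.06-0.004\cdot2.7^2>0$ for all $z\ge0$. ∎

## Appendix C: Proof of Lemma 4

If $D+M\ge a^2/200$, then

$$p_1+p_2=v+M\le2a^2+2D+M\le402(D+M).$$

Otherwise, $\sqrt D<a/14$ and $|m|<a/10$. Since $\mathbb E(S-a\operatorname{sgn}S)^2=D$, we get $|\mathbb E\operatorname{sgn}S|<0.18$. Also, $\Pr(|S|<a/2)\le4D/a^2<0.02$. So the events $S\ge a/2$ and $S\le-a/2$ each have probability greater than $3/8$.

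Let primes denote independent copies. Then $\Pr(|S-S'|\ge a)>1/4$. Hence one of the users, say user 1, satisfies $\Pr(|X_1-X_1'|\ge a/2)\ge1/8$.

Put $u=|X_1-X_1'|$ and $w=|X_2-X_2'|$. The four sums $X_1+X_2$, $X_1'+X_2$, $X_1+X_2'$ and $X_1'+X_2'$ each have the law of $S$. In some order, they equal $s$, $s+u$, $s+w$ and $s+u+w$. Let $\Sigma$ be the sum of their squared distances to $\{-a,a\}$, so that $\mathbb E\Sigma=4D$. On the event $u\ge a/2$, there are two cases.

- If $w\le4a$, the points $s$, $s+u$ and $s+u+w$ are mutually at least $w/8$ apart. Two of them have the same nearest point in $\{-a,a\}$, so $\Sigma\ge w^2/128$.
- If $w>4a$, the distances of $s$ and $s+w$ to $\{-a,a\}$ add up to at least $w-2a\ge w/2$. So $\Sigma\ge w^2/8$.

Since $u$ and $w$ are independent, $4D\ge\frac18\cdot\frac{2\operatorname{Var}X_2}{128}$. Thus $p_2\le2048D+M$. ∎

## Appendix D: Proof of Lemma 5

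Let $y(x)=\sqrt{\pi/2}\,\tau(x)$ and $r(x)=x-y(x)$. Both are increasing, and $r'(x)=1-e^{-x^2/2}$. Lemma 1 with $\omega=1-2/\pi$ gives $g'-\omega\tau\tau'\le\sqrt{2/\pi}\,\kappa'/\pi$ for $x>0$. Integrating, and using that both sides below are even, we obtain

$$\pi g\le y^2+\tfrac2\pi\,yr.\tag{10}$$

We use Hoeffding's orthogonal decomposition $y(S)=y_0+y_1+y_2+y_{12}$, where $y_0=\mathbb Ey(S)$ and $y_k=\mathbb E[y(S)\mid X_k]-y_0$. Decompose $r(S)$ in the same way. Since $y(S)+r(S)=X_1+X_2$,

$$y_0+r_0=m,\qquad y_k+r_k=X_k-m_k,\qquad r_{12}=-y_{12}.$$

Put $s_k=\mathbb E[y_kr_k]$ and $W=\mathbb Ey_{12}^2$. Increasing functions of one variable have nonnegative covariance. Hence $s_1-W=\mathbb E\operatorname{Cov}(y(S),r(S)\mid X_2)\ge0$, and likewise $s_2\ge W$.

We have $J_\theta=\mathbb Eg(S)-(1-\theta)\,\mathbb E\psi(\mathbb E[Y\mid X_2])-\theta\psi(\bar\tau)$. By (10) and $\psi(t)\ge t^2/2$,

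$$\pi J_\theta\le\mathbb Ey_1^2+\theta\,\mathbb Ey_2^2+W+\tfrac2\pi(y_0r_0+s_1+s_2-W).$$

Using $p_k=\mathbb Ey_k^2+2s_k+\mathbb Er_k^2+m_k^2$, we get

$$\begin{aligned}\pi J_\theta-p_1-\theta p_2\le{}&(1-\tfrac2\pi)W-(2-\tfrac2\pi)s_1-2(\theta-\tfrac1\pi)s_2\\&-\mathbb Er_1^2-\theta\,\mathbb Er_2^2+\tfrac2\pi y_0r_0-m_1^2-\theta m_2^2.\end{aligned}$$

The first line of the right side is at most $-W$. Moreover,

$$\tfrac2\pi y_0r_0\le\frac{m^2}{2\pi}\le\frac{1+1/\theta}{2\pi}(m_1^2+\theta m_2^2)\le\tfrac23(m_1^2+\theta m_2^2).$$

With $V=\operatorname{Var}r(S)=\mathbb Er_1^2+\mathbb Er_2^2+W$, it follows that

$$\pi J_\theta-p_1-\theta p_2\le-(V+M)/10.$$

Suppose that the inequality of the lemma fails for a given $\epsilon\le1/(40\pi)$. Then $V+M\le10\pi\epsilon(p_1+p_2)$. Since $y^2\le\pi/2$, we also have $p_1+p_2=v+M\le\pi+2(V+M)$. Hence $p_1+p_2\le2\pi$ and $V+M\le20\pi^2\epsilon$.

Finally, $|r(x)-r(x')|\ge2r(|x-x'|/2)$, and $r(u)/u$ increases for $u>0$. Apply these facts to two independent copies of $S$, separating the cases $|S-S'|\le2\eta$ and $|S-S'|>2\eta$. This gives, for every $\eta>0$,

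$$v\le2\eta^2+\big(\eta/r(\eta)\big)^2V.$$

Choosing first $\eta$ and then $\epsilon$ small enough yields $p_1+p_2=v+M\le p_0$. This is the contrapositive of the lemma. ∎

## Appendix E: Proof of Lemma 6

Assume $p_0\le1$. All implied constants are independent of $\theta$, of $p_0$, and of the inputs. Define the Jensen gaps and an error scale by

$$G_k=c(p_k)-\mathbb Eg(X_k)=\mathbb E\delta_{\sqrt{p_k}}(X_k),\qquad\xi^2=M+G_1+G_2.$$

The relative entropy between the output laws for inputs $x$ and $x'$ is $g(x)-g(x')-\ell(x')(\tau(x)-\tau(x'))$. Its mean at $(x,x')=(S,X_2)$ is an upper bound on $I(X_1;Y\mid X_2)$. Together with (3), this gives

$$J_\theta\le c(p_1)+\theta c(p_2)-G_1-\theta G_2+\mathbb EF(X_1,X_2)-\theta\bar\tau^2/2,\tag{11}$$

where

$$F=g(x_1+x_2)-g(x_1)-g(x_2)-(1-\theta)\ell(x_2)\big[\tau(x_1+x_2)-\tau(x_2)\big].$$

**Expansion of $F$.** The function $F$ vanishes on both axes. Taylor's formula in each variable gives

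$$F=x_1f_2(x_2)+x_2f_1(x_1)-\tfrac{2\theta}\pi x_1x_2+x_1^2x_2^2\,\Theta(x_1,x_2).\tag{12}$$

Here $f_2=\theta g'$ and $f_1=g'-(1-\theta)\sqrt{2/\pi}\,\tau$ are odd, with $f_1'(0)=f_2'(0)=2\theta/\pi$. The factor $\Theta$ is a weighted average of $\frac14\partial_1^2\partial_2^2F$ over the rectangle with corners $(0,0)$ and $(x_1,x_2)$. In particular, it is continuous, and

$$\Theta(0,0)=-6c_2+(1-\theta)/\pi=-\Gamma_\theta.$$

We claim that $\Theta$ is bounded. We have $\ell'=O(1+|x|)$ and $\ell''=-x\ell'+2\tau(\ell')^2$. So the derivatives of $\ell$ grow polynomially, and every derivative of $g$ is bounded. For $|x_2|\le1$, the derivative $\partial_1^2\partial_2^2F$ is therefore bounded.

For $|x_2|>1$, the last term of (12) and its $x_1$-derivative vanish at $x_1=0$. Its second $x_1$-derivative is $\partial_1^2F-x_2f_1''(x_1)=O(x_2^2)$. This proves the claim.

**The even term.** Fix $\eta>0$ such that $\Theta\le-\Gamma_\theta+0.005$ on $[-\eta,\eta]^2$ for all $\theta$. If $p_0\le\eta^2/4$, then (5) gives $\mathbb E[X_k^2\mathbf 1\{|X_k|>\eta\}]=O(G_k)$. By independence,

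$$\mathbb E[X_1^2X_2^2\Theta]\le(-\Gamma_\theta+0.005)\,p_1p_2+O(p_0\xi^2).\tag{13}$$

**The odd terms.** Let $f$ be $f_1$, $f_2$, or the function $r$ of Appendix D. Then $f(x)=x\tilde f(x^2)$, where $\tilde f$ is smooth and bounded on $[0,\infty)$. By (5),

$$|\tilde f(x^2)-\tilde f(p_k)|=O\big(\min\{|x^2-p_k|,1\}\big)=O\big(\delta_{\sqrt{p_k}}(x)^{1/2}\big).$$

The Cauchy–Schwarz inequality now gives

$$\mathbb Ef(X_k)=\tilde f(p_k)\,m_k+O(\sqrt{p_kG_k})=f'(0)\,m_k+O(\sqrt{p_0}\,\xi).\tag{14}$$

Hence the first three terms of (12) have total mean

$$\tfrac{2\theta}\pi m_1m_2+O(\sqrt{p_0}\,\xi^2).\tag{15}$$

**The output bias.** We have $r'(0)=r''(0)=0$, and $r''''$ is bounded. The same Taylor formula gives

$$r(x_1+x_2)=r(x_1)+r(x_2)+x_1r'(x_2)+x_2r'(x_1)+O(x_1^2x_2^2).$$

Using (14) and $0\le r'(x)\le x^2/2$, we get $\mathbb Er(S)=O(\sqrt{p_0}\,\xi+p_1p_2)$. Since $\frac\pi2\bar\tau^2=(m-\mathbb Er(S))^2\ge m^2-2m\,\mathbb Er(S)$,

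$$-\theta\bar\tau^2/2\le-\tfrac\theta\pi m^2+O\big(\sqrt{p_0}\,(\xi^2+p_1p_2)\big).\tag{16}$$

Substitute (13), (15) and (16) into (11). The terms in $m_1m_2$ cancel, and we obtain

$$J_\theta\le c(p_1)+\theta c(p_2)-(\Gamma_\theta-0.005)\,p_1p_2-\tfrac\theta\pi\xi^2+O\big(\sqrt{p_0}\,(\xi^2+p_1p_2)\big).$$

Since $\theta\ge1/\pi$, the lemma follows for sufficiently small $p_0$. ∎

## References

[1] N. I. Bernardo, J. Zhu, and J. Evans, "On the capacity-achieving input of channels with phase quantization," arXiv:2106.11007, 2021.

[2] J. Singh, O. Dabeer, and U. Madhow, "On the limits of communication with low-precision analog-to-digital conversion at the receiver," *IEEE Trans. Commun.*, vol. 57, no. 12, 2009. See also arXiv:0804.1172.

[3] T. Koch and A. Lapidoth, "At low SNR, asymmetric quantizers are better," *IEEE Trans. Inf. Theory*, vol. 59, no. 9, pp. 5421–5445, 2013.

[4] S. Chandrasekaran, S. K. Mohammed, and A. Chockalingam, "Achievable rate region of quantized broadcast and MAC channels," arXiv:1102.2768, 2011.

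[5] M. Ranjbar *et al.*, "Capacity region and capacity-achieving signaling schemes for 1-bit ADC multiple access channels in Rayleigh fading," *IEEE Trans. Wireless Commun.*, 2020.

[6] B. Rassouli, M. Varasteh, and D. Gündüz, "Gaussian multiple access channels with one-bit quantizer at the receiver," *Entropy*, vol. 20, no. 9, art. 686, 2018. The conjecture appears in the journal version; an earlier version is arXiv:1703.02324.

[7] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[8] G. Caire, D. Tuninetti, and S. Verdú, "Suboptimality of TDMA in the low-power regime," *IEEE Trans. Inf. Theory*, vol. 50, no. 4, 2004.

[9] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed. Springer, 2002.

[10] A. Rubinstein and M. Safra, "Boolean functions whose Fourier transform is concentrated on pairwise disjoint subsets of the input," arXiv:1512.09045, 2015.

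[11] J. Jendrej, K. Oleszkiewicz, and J. O. Wojtaszczyk, "On some extensions of the FKN theorem," *Theory of Computing*, vol. 11, 2015.
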